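\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\begin{document}
\title{On products of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Working in ZFC, we determine which classes of topological spaces are closed
under sums, quotients and products. If such a class has a nonempty member,
then it contains every space. This settles a problem recorded by Herrlich and
Hu\v{s}ek, whose answer was known under additional set-theoretic hypotheses.
In fact every space is a quotient of \(Q\times M\), where \(Q\) is a quotient
of a product of discrete spaces and \(M\) is one fixed countable metrizable
space. The proof exploits the difference between the Cartesian and tensor
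products of filters.
\end{abstract}

\section{Introduction}

Sums and quotients are the two basic ways of gluing topological spaces
together. A class of spaces that is closed under both, and has a nonempty
member, is called \emph{coreflective}. The sequential spaces form such a class,
and so do the \(k\)-spaces. Neither class is closed under products, so anyone
who works in one of them has to replace the product topology by a finer one.
Perhaps a better choice of class would avoid this.

\begin{qst}\label{qst:main}
Is there a coreflective class that is closed under products, other than the
class of all spaces?
\end{qst}

The question arose in the study of coreflective subcategories that began in the
1960s (see \cite{Herrlich}), and it is among the problems collected by Herrlich
and Hu\v{s}ek \cite{HH}. Kannan \cite{Kannan} proved that no proper
coreflective class is also reflective, a condition stronger than closure under
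products.

The closest earlier work is that of Dow and Watson \cite{DW}, who studied the
class generated from a convergent sequence by sums, quotients and
\emph{finite} products. They showed that this class consistently contains every
space, and that a large cardinal is needed for a model in which it does not.
Starting from a measurable cardinal, they also obtained a model in which it
does not. Any coreflective class closed under all products includes theirs.
So Question~\ref{qst:main} has a negative answer in some models, and what
remained, as far as we know, was to decide whether large cardinals can give it
a positive one. They cannot:

\begin{thm}\label{thm:main}
The only coreflective class closed under products is the class of all
topological spaces.
\end{thm}

We deduce this from a representation theorem, which involves one particular
space. Throughout, \(\omega\) carries the discrete topology, \(\omega^\mu\) is
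its \(\mu\)-th power with the product topology, and no separation axiom is
assumed unless it is mentioned.

\begin{defn}
The \emph{metric fan} is the space \(M=(\omega\times\omega)\cup\{\infty\}\) in
which the points of \(\omega\times\omega\) are isolated and the sets
\[V_j=\{(i,n) : i\geq j\}\cup\{\infty\}\qquad (j<\omega)\]
form a neighborhood base at \(\infty\).
\end{defn}

\begin{thm}\label{thm:representation}
Let \(\mu\) be an infinite cardinal and let \(Z\) be a space of character at
most \(\mu\). There is a zero-dimensional Hausdorff space \(Q\) such that \(Q\)
is a quotient of a sum of copies of \(\omega^\mu\) and \(Z\) is a quotient of
\(Q\times M\).
\end{thm}

Since the auxiliary spaces are zero-dimensional and Hausdorff, the answer to
Question~\ref{qst:main} stays the same if one works only with Hausdorff spaces,
or only with Tychonoff spaces (Corollary~\ref{cor:relative}).

We also identify the feature of \(M\) that the theorem depends on.

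\begin{thm}\label{thm:dichotomy}
For a zero-dimensional separable metrizable space \(Y\), the following are
equivalent:
\begin{enumerate}
\item \(Y\) is not locally compact.
\item Every space is a quotient of \(Q\times Y\) for some quotient \(Q\) of a
product of discrete spaces.
\end{enumerate}
\end{thm}

Thus the rationals can take the place of \(M\), but a point cannot. To reach
all spaces from the discrete ones by forming products and quotients in turn,
one needs exactly two rounds.

The proof is phrased in the language of Goldberg's work on products of ultrafilters
\cite{Goldberg}, which builds on Blass's thesis \cite{Blass}. There the
Cartesian and tensor products of two filters are compared by means of two
opposing relations. \emph{Closure}, a relative form of completeness, makes the
products agree. \emph{Regularity} separates them, and it is inherited upwards
in the Katetov order. In our setting, gluing convergent sequences to a space
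produces a tensor product of filters, and multiplying by \(M\) produces a
Cartesian product. We look for a set of isolated points that distinguishes the
two possible orders of these operations. For a countably complete ultrafilter,
closure says that there is no such set. But a quotient map can move down the
Katetov order, so we may first replace any filter by a regular one above it.
This is why measurable cardinals are no obstacle.

Two further ingredients are adapted from classical constructions. One is the
embedding of a zero-dimensional space in a product of discrete spaces. The
other is the diagonal set used to show that multiplication by a space that is
not locally compact need not preserve quotient maps; see Michael
\cite{Michael}.

\section{Preliminaries}

\subsection{Closure and regularity}

All filters are proper. If \(F\) is a filter on \(\Lambda\), a set
\(A\subseteq\Lambda\) is \emph{\(F\)-null} if \(\Lambda\setminus A\in F\), and
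\emph{\(F\)-positive} otherwise. For \(R\subseteq\Lambda\times Y\), we write
\(R_\lambda=\{y : (\lambda,y)\in R\}\). The filter of cofinite subsets of
\(\omega\) is denoted by \(E\).

\begin{defn}
Let \(F\) and \(G\) be filters on \(\Lambda\) and \(Y\). The \emph{Cartesian
product} \(F\times G\) is the filter generated by the rectangles \(A\times B\)
with \(A\in F\) and \(B\in G\). The \emph{tensor product} is
\[F\ltimes G=\{R\subseteq\Lambda\times Y :
  \{\lambda : R_\lambda\in G\}\in F\}.\]
\end{defn}

The next two relations are taken from \cite{Goldberg}.

\begin{defn}
Let \(F\) and \(G\) be as above.
\begin{itemize}
\item \(G\) is \emph{\(F\)-closed} if, whenever \(B_\lambda\in G\) for all
\(\lambda\in\Lambda\), some \(A\in F\) satisfies
\(\bigcap_{\lambda\in A}B_\lambda\in G\).
\item \(G\) is \emph{\(F\)-regular} if one can choose sets \(B_\lambda\in G\),
for \(\lambda\in\Lambda\), so that \(\{\lambda : y\in B_\lambda\}\) is
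\(F\)-null for each \(y\in Y\).
\end{itemize}
\end{defn}

Goldberg characterizes regularity in terms of the Katetov order. We need only
the case \(G=E\), which says that \(E\) is \(F\)-regular just in case \(E\)
lies below \(F\) in that order. To state this concretely, call
\(k:\Lambda\to\omega\) a \emph{level function} for \(F\) if
\(\{\lambda : k(\lambda)\geq j\}\in F\) for every \(j<\omega\).

\begin{lma}\label{lma:level}
\(E\) is \(F\)-regular if and only if \(F\) has a level function.
\end{lma}
\begin{proof}
If the sets \(B_\lambda\) witness regularity, let \(k(\lambda)=\min B_\lambda\).
Then \(\{\lambda : k(\lambda)<j\}\) is a finite union of \(F\)-null sets.
Conversely, given a level function \(k\), let
\(B_\lambda=\omega\setminus k(\lambda)\).
\end{proof}

Any filter can be made regular in this sense without losing information. The
following is immediate from the definitions.

\begin{lma}\label{lma:regularize}
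Let \(N\) be a filter on a set \(Z\).
\begin{enumerate}
\item The projection \(Z\times\omega\to\omega\) is a level function for
\(N\times E\).
\item For \(W\subseteq Z\), we have \(W\in N\) if and only if
\((Z\setminus W)\times\omega\) is \((N\times E)\)-null.
\item If \(\mu\) is infinite and \(N\) has a base of size at most \(\mu\), then
so does \(N\times E\).\qed
\end{enumerate}
\end{lma}

\subsection{Interchanging the two products}

Let \(H\) be the filter on \(\omega\times\omega\) generated by the sets
\(H_j=V_j\setminus\{\infty\}\). For a filter \(F\) on \(\Lambda\), we regard
both sides of the inclusion
\begin{equation}\label{eq:interchange}
(F\ltimes E)\times H\ \subseteq\ F\ltimes(E\times H)
\end{equation}
as filters on \(\Lambda\times\omega\times(\omega\times\omega)\). The inclusion
holds because the \(\lambda\)-section of \(R\times H_j\) is
\(R_\lambda\times H_j\).

\begin{lma}\label{lma:closed}
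If \(H\) is \(F\)-closed, and in particular if \(F\) is a countably complete
ultrafilter, then equality holds in \eqref{eq:interchange}.
\end{lma}
\begin{proof}
Let \(T\in F\ltimes(E\times H)\). For all \(\lambda\) in some \(A\in F\), there
are \(C_\lambda\in E\) and \(B_\lambda\in H\) with
\(C_\lambda\times B_\lambda\subseteq T_\lambda\). Shrinking \(A\), we may assume
that \(B=\bigcap_{\lambda\in A}B_\lambda\) belongs to \(H\). The set
\(R=\bigcup_{\lambda\in A}\{\lambda\}\times C_\lambda\) belongs to
\(F\ltimes E\), and \(R\times B\subseteq T\).

If \(F\) is a countably complete ultrafilter and each \(B_\lambda\) belongs to
\(H\), then a single \(H_j\) is included in \(B_\lambda\) for \(F\)-almost all
\(\lambda\). So \(H\) is \(F\)-closed.
\end{proof}

Lemma~\ref{lma:closed} explains why Lemma~\ref{lma:regularize} is needed. Under
regularity, equality fails, and it fails so badly that \(F\) can be recovered
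from the subsets of a single witness.

\begin{defn}\label{defn:diagonal}
Given a level function \(k\) for \(F\) and a set \(A\subseteq\Lambda\), let
\[D_A=\{((\lambda,n),(k(\lambda),n)) : \lambda\in A,\ n<\omega\}.\]
We call \(D=D_\Lambda\) the \emph{diagonal set}.
\end{defn}

\begin{lma}\label{lma:regular}
Let \(k\) be a level function for \(F\).
\begin{enumerate}
\item \(D\) is null for \(F\ltimes(E\times H)\).
\item \(D_A\) is null for \((F\ltimes E)\times H\) if and only if \(A\) is
\(F\)-null.
\end{enumerate}
\end{lma}
\begin{proof}
The \(\lambda\)-section of \(D\) misses \(\omega\times H_{k(\lambda)+1}\), which
gives (1).

If \(A\) is \(F\)-null, then
\(((\Lambda\setminus A)\times\omega)\times H_0\) belongs to
\((F\ltimes E)\times H\) and misses \(D_A\). Suppose instead that \(A\) is
\(F\)-positive, and fix \(R\in F\ltimes E\) and \(j<\omega\). The set of
\(\lambda\) such that \(R_\lambda\in E\) and \(k(\lambda)\geq j\) belongs to
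\(F\), so it contains some \(\lambda\in A\). For any \(n\in R_\lambda\), the
point \(((\lambda,n),(k(\lambda),n))\) lies in \(D_A\cap(R\times H_j)\).
\end{proof}

\subsection{Retracts}

We say that \(X\) is a \emph{retract} of \(Y\) if there are continuous maps
\(r:Y\to X\) and \(s:X\to Y\) such that \(r\circ s\) is the identity. In this
case \(r\) is a quotient map, and \(Q\times X\) is a retract of \(Q\times Y\)
for every \(Q\). We also use the fact that sums and compositions of quotientmaps are quotient maps.

The convergent sequence \(\omega+1\) is a retract of \(M\): take
\(r(i,n)=i\), \(s(i)=(i,0)\), and match the two limit points. In turn, \(M\) is
a retract of many spaces. The next lemma is standard.

\begin{lma}\label{lma:retract}
Let \(Y\) be a zero-dimensional separable metrizable space that is not locally
compact. Then \(M\) is a retract of \(Y\). In particular, \(M\) and
\(\omega+1\) are retracts of \(\omega^\mu\) for every infinite \(\mu\).
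\end{lma}
\begin{proof}
Fix a point \(y\) with no compact neighborhood. Each clopen neighborhood of
\(y\) includes an infinite closed discrete set that omits \(y\), and every
sufficiently small neighborhood of \(y\) misses that set. So there is a clopen
neighborhood base \(Y=Y_0\supseteq Y_1\supseteq\cdots\) at \(y\) such that no
\(Y_i\setminus Y_{i+1}\) is compact. Being Lindel\"of, zero-dimensional and not
compact, \(Y_i\setminus Y_{i+1}\) can be partitioned into nonempty clopen sets
\(Y_{i,n}\), for \(n<\omega\). Let \(r\) send \(Y_{i,n}\) to \((i,n)\) and \(y\)
to \(\infty\). Let \(s(i,n)\) be any point of \(Y_{i,n}\), and let
\(s(\infty)=y\). Since \(r^{-1}[V_j]=Y_j\) and \(s^{-1}[Y_j]=V_j\), both maps are
continuous.

For the last assertion, take \(Y=\omega^\omega\), which is a retract of
\(\omega^\mu\).
\end{proof}

\section{Products with the metric fan}

\subsection{Filters inside powers of \(\omega\)}

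In this subsection and the next, we fix an infinite cardinal \(\mu\), a filter
\(F\) on a set \(\Lambda\) with a base \(\langle B_\xi:\xi<\mu\rangle\), and a
level function \(k\) for \(F\). Repetitions are allowed in the base. Our aim is
to realize \(F\ltimes E\) as the trace of a neighborhood filter in a quotient of
a sum of copies of \(\omega^\mu\).

Let \(P=\omega^\mu\), and let \(\mathbf 0\in P\) be the function with constant
value \(0\). For \(\lambda\in\Lambda\), define \(x_\lambda\in P\) by
\[x_\lambda(\xi)=
\begin{cases}
0&\text{if }\lambda\in B_\xi,\\
k(\lambda)+1&\text{if }\lambda\notin B_\xi.
\end{cases}\]
The points \(x_\lambda\) need not be distinct.

\begin{lma}\label{lma:points}\leavevmode
\begin{enumerate}
\item A set \(A\subseteq\Lambda\) belongs to \(F\) if and only if
\(\{\lambda : x_\lambda\in C\}\subseteq A\) for some clopen neighborhood \(C\)
of \(\mathbf 0\).
\item Every \(p\in P\setminus\{\mathbf 0\}\) has a clopen neighborhood \(C\)
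such that \(k\) is constant on \(\{\lambda : x_\lambda\in C\}\).
\end{enumerate}
\end{lma}
\begin{proof}
For finite \(a\subseteq\mu\), the clopen sets
\(C_a=\{p\in P : p(\xi)=0\text{ for all }\xi\in a\}\) form a neighborhood base
at \(\mathbf 0\), and
\(\{\lambda : x_\lambda\in C_a\}=\bigcap_{\xi\in a}B_\xi\). This proves (1).

For (2), choose \(\xi\) and \(m\) with \(p(\xi)=m+1\), and let
\(C=\{p'\in P : p'(\xi)=m+1\}\). If \(x_\lambda\in C\), then \(k(\lambda)=m\).
\end{proof}

We now glue a convergent sequence to \(x_\lambda\) for each \(\lambda\).

\begin{defn}
The space \(Q_F\) is the disjoint union of the sets \(P\) and
\(\Lambda\times\omega\), with the following topology. A set \(O\) is open if
\(O\cap P\) is open in \(P\) and, whenever \(x_\lambda\in O\), we have
\((\lambda,n)\in O\) for all but finitely many \(n\). The map
\(\rho:Q_F\to P\) is the identity on \(P\) and sends \((\lambda,n)\) to
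\(x_\lambda\).
\end{defn}

The points of \(\Lambda\times\omega\) are isolated, and \(\rho\) is continuous.

\begin{lma}\label{lma:Q}\leavevmode
\begin{enumerate}
\item \(Q_F\) is a quotient of a sum of copies of \(\omega^\mu\).
\item If \(T\subseteq\Lambda\times\omega\) and every section \(T_\lambda\) is
finite, then \(T\) is clopen and discrete in \(Q_F\).
\item \(Q_F\) is zero-dimensional and Hausdorff.
\item The neighborhood filter of \(\mathbf 0\) in \(Q_F\) has trace
\(F\ltimes E\) on \(\Lambda\times\omega\).
\end{enumerate}
\end{lma}
\begin{proof}
(1) Form the sum of \(P\) and one copy of \(\omega+1\) for each
\(\lambda\in\Lambda\), and identify the limit point of the \(\lambda\)-th copy
with \(x_\lambda\). The quotient topology is the one defined above. By
Lemma~\ref{lma:retract}, each copy of \(\omega+1\) is a quotient of
\(\omega^\mu\).

(2) The set \(T\) consists of isolated points, and its complement satisfies the
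definition of an open set.

(3) Let \(O\) be open and \(p\in O\cap P\). Choose a clopen subset \(C\) of
\(P\) with \(p\in C\subseteq O\). Then \(T=\rho^{-1}[C]\setminus O\) is a subset
of \(\Lambda\times\omega\) with finite sections. By (2),
\(\rho^{-1}[C]\setminus T\) is a clopen neighborhood of \(p\) included in
\(O\). The singletons of points of \(\Lambda\times\omega\) are clopen by (2), and
those of points of \(P\) are closed. So \(Q_F\) is a \(T_1\) space with a base of
clopen sets.

(4) If \(O\) is an open neighborhood of \(\mathbf 0\), then
\(\{\lambda : x_\lambda\in O\}\in F\) by Lemma~\ref{lma:points}(1). Hence
\(O\cap(\Lambda\times\omega)\in F\ltimes E\). Conversely, let
\(R\in F\ltimes E\). By Lemma~\ref{lma:points}(1), there is a clopen
neighborhood \(C\) of \(\mathbf 0\) in \(P\) such that \(R_\lambda\in E\)
whenever \(x_\lambda\in C\). Then \(C\cup(R\cap\rho^{-1}[C])\) is an open
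neighborhood of \(\mathbf 0\) whose trace is included in \(R\).
\end{proof}

\subsection{The diagonal set}

The sets \(D_A\) of Definition~\ref{defn:diagonal} consist of isolated points of
\(Q_F\times M\). This subsection determines which of them are closed.

\begin{prp}\label{prp:closed}
For every \(A\subseteq\Lambda\), the set \(D_A\) is closed in \(Q_F\times M\) if
and only if \(A\) is \(F\)-null.
\end{prp}

The point \((\mathbf 0,\infty)\) is handled by Lemma~\ref{lma:regular}(2). We
first show that no other point matters.

\begin{lma}\label{lma:accumulation}
Every point \((q,y)\neq(\mathbf 0,\infty)\) of \(Q_F\times M\) has a
neighborhood that contains at most one point of \(D\).
\end{lma}
\begin{proof}
There are three cases.

Suppose \(q\in\Lambda\times\omega\). Then \(\{q\}\times M\) is open and contains
exactly one point of \(D\).

Suppose \(q\in P\) and \(y=(i,n)\). Let
\(T=\{(\lambda,n) : k(\lambda)=i\}\), so that
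\(D\cap(Q_F\times\{y\})=T\times\{y\}\). Each section of \(T\) has at most one
element, so \(T\) is closed by Lemma~\ref{lma:Q}(2). Hence
\((Q_F\setminus T)\times\{y\}\) is a neighborhood of \((q,y)\) that misses \(D\).

Finally, suppose \(q\in P\setminus\{\mathbf 0\}\) and \(y=\infty\). By
Lemma~\ref{lma:points}(2), there are a clopen neighborhood \(C\) of \(q\) in
\(P\) and a number \(m\) such that \(k(\lambda)=m\) whenever
\(x_\lambda\in C\). Then \(\rho^{-1}[C]\times V_{m+1}\) is a neighborhood of
\((q,y)\) that misses \(D\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:closed}]
The space \(Q_F\times M\) is Hausdorff, so by Lemma~\ref{lma:accumulation} the
only possible accumulation point of \(D_A\) is \((\mathbf 0,\infty)\). This point
is not in \(D_A\). Therefore \(D_A\) is closed if and only if it misses a
neighborhood of \((\mathbf 0,\infty)\). By Lemma~\ref{lma:Q}(4), the
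neighborhood filter of \((\mathbf 0,\infty)\) has trace \((F\ltimes E)\times H\)
on \((\Lambda\times\omega)\times(\omega\times\omega)\). Now apply
Lemma~\ref{lma:regular}(2).
\end{proof}

\subsection{Representing an arbitrary space}

\begin{proof}[Proof of Theorem~\ref{thm:representation}]
If \(Z\) is empty, take \(Q\) to be empty. Otherwise let
\(\Lambda=Z\times\omega\), and define \(k:\Lambda\to\omega\) by \(k(w,i)=i\). For
\(z\in Z\), let \(N_z\) be the neighborhood filter of \(z\), and let
\(F_z=N_z\times E\). By Lemma~\ref{lma:regularize}, \(k\) is a level function for
\(F_z\), and \(F_z\) has a base of size at most \(\mu\). So we may form the space
\(Q_{F_z}\).

Define \(f_z:Q_{F_z}\times M\to Z\) as follows. For each \(w\in Z\), it sends the
points of \(D_{\{w\}\times\omega}\) to \(w\). These sets partition \(D\), and
\(f_z\) sends every point outside \(D\) to \(z\).

Let \(W\subseteq Z\). If \(z\notin W\), then \(f_z^{-1}[W]\) is a subset of
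\(D\), so it is open. If \(z\in W\), then the complement of \(f_z^{-1}[W]\) is
\(D_{(Z\setminus W)\times\omega}\). In this case Proposition~\ref{prp:closed} and
Lemma~\ref{lma:regularize}(2) give
\[f_z^{-1}[W]\text{ is open}
\iff (Z\setminus W)\times\omega\text{ is }F_z\text{-null}
\iff W\in N_z.\]
Thus \(f_z^{-1}[W]\) is open for every \(z\in Z\) if and only if \(W\) is a
neighborhood of each of its points, that is, if and only if \(W\) is open.

Let \(Q\) be the sum of the spaces \(Q_{F_z}\), for \(z\in Z\). By
Lemma~\ref{lma:Q}, it is a zero-dimensional Hausdorff quotient of a sum of
copies of \(\omega^\mu\). The space \(Q\times M\) is the sum of the spaces
\(Q_{F_z}\times M\), so the maps \(f_z\) combine into a surjection
\(f:Q\times M\to Z\). By the previous paragraph, \(f\) is a quotient map.
\end{proof}

A sum of copies of \(\omega^\mu\) has the form \(I\times\omega^\mu\) with \(I\)
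discrete. So the space \(Q\) is a quotient of a product of discrete spaces.

\begin{cor}\label{cor:character}
Let \(\mu\) be infinite, and let \(\mathcal C\) be a coreflective class closed
under products of at most \(\mu\) factors. Then \(\mathcal C\) contains every
space of character at most \(\mu\).
\end{cor}
\begin{proof}
The one-point space is a quotient of any nonempty space, so \(\mathcal C\)
contains it, and hence contains all discrete spaces. It follows that
\(\omega^\mu\in\mathcal C\), and then \(M\in\mathcal C\) by
Lemma~\ref{lma:retract}. Given \(Z\) of character at most \(\mu\), take \(Q\) as
in Theorem~\ref{thm:representation}. Then \(Q\), \(Q\times M\) and \(Z\) belong
to \(\mathcal C\).
\end{proof}

Theorem~\ref{thm:main} follows at once, since \(\mu\) is arbitrary. The same
argument applies inside any of the usual separation classes.

\begin{cor}\label{cor:relative}
Let \(\mathcal A\) be a class of spaces containing all zero-dimensional
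Hausdorff spaces. Suppose \(\mathcal C\subseteq\mathcal A\) contains the
discrete spaces, is closed under products, and contains each member of
\(\mathcal A\) that is a quotient of a member of \(\mathcal C\). Then
\(\mathcal C=\mathcal A\).
\end{cor}
\begin{proof}
Given \(Z\in\mathcal A\), take \(Q\) as in Theorem~\ref{thm:representation}. Both
\(Q\) and \(M\) belong to \(\mathcal A\) and are quotients of products of
discrete spaces, so they belong to \(\mathcal C\). Hence so do \(Q\times M\) and
\(Z\).
\end{proof}

\subsection{Local compactness and strong compactness}

We finish by examining two features of Theorem~\ref{thm:representation}: the
factor \(M\), and the unbounded exponent \(\mu\). The first is the subject of
Theorem~\ref{thm:dichotomy}. For its proof we need a lemma in the style of
Mazur \cite{Mazur} and Noble \cite{Noble}. Fix a nonprincipal ultrafilter \(U\)
on \(\omega\), and let \(X_U\) be the subspace \(\omega\cup\{U\}\) of
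\(\beta\omega\). No sequence of points of \(\omega\) converges to \(U\).

\begin{lma}\label{lma:first}
\(X_U\) is not a quotient of a product of first countable spaces.
\end{lma}
\begin{proof}
Suppose \(f:\prod_{i\in I}X_i\to X_U\) is a quotient map, where each \(X_i\) is
first countable. Since \(\omega\) is not closed in \(X_U\), there is a point
\(p\) in the closure of \(f^{-1}[\omega]\) with \(f(p)=U\). For each \(i\), fix a
decreasing neighborhood base \(\langle O_{i,m}:m<\omega\rangle\) at \(p(i)\).

We choose points \(q_m\in f^{-1}[\omega]\) and finite sets \(J_m\subseteq I\) by
recursion. First pick \(q\in f^{-1}[\omega]\) with \(q(i)\in O_{i,m}\) for all
\(i\in\bigcup_{l<m}J_l\). Since \(f(q)\) is isolated, there is a finite \(J_m\)
such that \(f\) takes the value \(f(q)\) at every point that agrees with \(q\) on
\(J_m\). Let \(q_m\) agree with \(q\) on \(J_m\) and with \(p\) elsewhere.

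If \(i\in J_l\), then \(q_m(i)\in O_{i,m}\) for all \(m>l\). If \(i\) lies in no
\(J_l\), then \(q_m(i)=p(i)\) for all \(m\). So \(q_m\to p\), and therefore
\(f(q_m)\to U\). This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If \(Y\) is not locally compact, then \(Q\times M\) is a retract of
\(Q\times Y\) for every \(Q\), by Lemma~\ref{lma:retract}. So (2) follows from
Theorem~\ref{thm:representation}.

Now suppose \(Y\) is locally compact, and let \(Q\) be a quotient of a product
\(\Pi\) of discrete spaces. By Whitehead's theorem, the product of a quotient
map with the identity map of a locally compact Hausdorff space is a quotient map
\cite[Theorem 3.3.17]{Engelking}. Thus \(Q\times Y\) is a quotient of
\(\Pi\times Y\). By Lemma~\ref{lma:first}, \(X_U\) is not a quotient of
\(Q\times Y\), so (2) fails.
\end{proof}

Large cardinals do have an effect once the number of factors is bounded. The
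last proposition shows that closure under products of fewer than \(\kappa\)
factors cannot replace the hypothesis of Theorem~\ref{thm:main} when \(\kappa\)
is strongly compact. We include it for contrast and claim no novelty for the
argument; compare \cite{DW} and \cite{Usuba}.

\begin{prp}
If \(\kappa\) is strongly compact, then some coreflective class that omits the
ordinal space \(\kappa+1\) is closed under products of fewer than \(\kappa\)
factors.
\end{prp}
\begin{proof}
Call a set \emph{small} if its cardinality is less than \(\kappa\). Let
\(\mathcal C\) be the class of spaces in which every point of the closure of a
set \(A\) is in the closure of a small subset of \(A\). Clearly
\(\kappa+1\notin\mathcal C\). Since \(\kappa\) is regular, a space belongs to
\(\mathcal C\) if and only if every set that includes the closures of its small
subsets is closed. This condition passes to sums and quotients.

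Let \(X_0,X_1\in\mathcal C\) and \(A\subseteq X_0\times X_1\), and suppose
\((x_0,x_1)\) is not in the closure of any small subset of \(A\). For each small
\(\sigma\subseteq A\), choose a neighborhood \(O^0_\sigma\times O^1_\sigma\) of
\((x_0,x_1)\) that misses \(\sigma\). Let \(W\) be a \(\kappa\)-complete fine
ultrafilter on the set of small subsets of \(A\). For \(e<2\), put
\[A_e=\{(a_0,a_1)\in A :
  a_e\notin O^e_\sigma\text{ for }W\text{-almost all }\sigma\}.\]
Fineness gives \(A=A_0\cup A_1\). By \(\kappa\)-completeness, each small subset
of the \(e\)-th projection of \(A_e\) misses some \(O^e_\sigma\). As
\(X_e\in\mathcal C\), the point \(x_e\) is not in the closure of that projection.
Hence \((x_0,x_1)\) is not in the closure of \(A\). So \(\mathcal C\) is closed
under finite products.

Finally, let \(I\) be small, let each \(X_i\) belong to \(\mathcal C\), and let
\(x\) be in the closure of \(A\subseteq\prod_{i\in I}X_i\). For each finite
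\(J\subseteq I\), there is a small \(\sigma_J\subseteq A\) whose projection to
\(\prod_{i\in J}X_i\) has \(x\restriction J\) in its closure. The union of the
sets \(\sigma_J\) is a small subset of \(A\) with \(x\) in its closure.
\end{proof}

\end{document}
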